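\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Hp}{\overline H{}^{+}}
\newcommand{\Hm}{\overline H{}^{-}}
\newcommand{\jx}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Approximate correctors]{Approximate correctors for\\ Hamilton-Jacobi equations\\ in stationary ergodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{stochastic homogenization, approximate correctors, Mather measures, vanishing discount}
\subjclass[2020]{35B27, 35F21, 49L25}

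\begin{document}

\begin{abstract}
We study the cell problem for first-order and degenerate viscous Hamilton-Jacobi equations in stationary ergodic media, where exact correctors need not exist. For convex Hamiltonians we prove that approximate correctors exist in every dimension, for every slope, and on the given probability space. This settles a problem left open by the work of Lions and Souganidis and of Davini and Siconolfi. The proof produces almost optimal Mather measures by convex duality and uses them to control a vanishing discount problem with a truncated discount term. Without convexity, we show that stationary approximate correctors exist if and only if the rescaled discounted solutions converge almost surely.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider the cell problem of stochastic homogenization,
\begin{equation}\tag{E}\label{E}
-\tr\big(A(x,\omega)D^2u\big)+H(x,P+Du,\omega)=c\quad\text{in }\R^n .
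\end{equation}
The slope $P\in\R^n$ is arbitrary and is fixed throughout, and $\omega$ ranges over a probability space. The Hamiltonian $H$ and the matrix $A=\sigma\sigma^{\mathrm T}$, which may degenerate or vanish, are stationary and ergodic. We write $F[u]$ for the left side of \eqref{E}, so that the associated discounted problem is
\begin{equation}\tag{P$_\lambda$}\label{Pl}
\lambda v^\lambda+F[v^\lambda]=0\quad\text{in }\R^n .
\end{equation}

A random Lipschitz function is called \emph{admissible} if its increments are stationary and have mean zero. A \emph{corrector} is an admissible solution of \eqref{E}, and a \emph{$\delta$-corrector at level $c$} is an admissible function $u$ such that
\[
c-\delta\le F[u]\le c+\delta\quad\text{in }\R^n
\]
almost surely, in the viscosity sense. We say that \emph{approximate correctors exist} if, for some $c$, there is a $\delta$-corrector at level $c$ for every $\delta>0$. Our concern is whether they do.

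For first-order equations, correctors exist in periodic media \cite{LPV}. In almost periodic media, Ishii \cite{Is} observed that approximate correctors exist and suffice for homogenization. There the functions $v^\lambda$ serve the purpose, because $\lambda v^\lambda$ converges uniformly on $\R^n$. This uniformity is lost in general random media, and homogenization of convex equations was proved by other means; see \cite{So,RT} for first-order equations and \cite{LS2,KRV,AT1} for viscous ones.

Lions and Souganidis \cite{LS1} showed that correctors may fail to exist, even for convex Hamiltonians in dimension one. This leaves the question of approximate correctors. Davini and Siconolfi constructed them for first-order equations in dimension one \cite{DS1}, and in higher dimensions under additional hypotheses \cite{DS2,DS3}. To our knowledge the general case has remained open. The closest later result is due to Cardaliaguet and Souganidis \cite{CS}. They obtain exact correctors on an extension of the probability space, for slopes that are extreme points of the convex hull of a sublevel set of the effective Hamiltonian.

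We solve the problem with no restriction on the dimension or the slope, and without extending the probability space. If $H$ is convex in the gradient variable, then for every $\delta>0$ there is an admissible $u$ with $c-\delta\le F[u]\le c$, where $c$ is the value of the effective Hamiltonian at $P$ (Theorem \ref{convex}). Without convexity, approximate correctors exist if and only if $\lambda v^\lambda(0)$ converges almost surely, and then they can be chosen to be stationary themselves (Theorem \ref{general} and Corollary \ref{iff}). Some condition is needed in this case, in view of Ziliotto's example \cite{Zi}.

In the convex case we follow the method that Ishii and Jin \cite{IJ} use for the vanishing discount problem on the torus; see also \cite{DFIZ,IMT}. One applies a minimax theorem to a convex set of subsolutions of perturbed equations, and then tests the discounted solutions against the resulting Mather measures. In a random medium this yields only almost optimal measures, whose error is too large for a linear discount $\lambda v$. We therefore add a bounded discount term that does not vanish with $\lambda$. A single almost optimal measure then bounds the solutions from above, and so takes the place of the missing supersolution.

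Several ingredients have precedents. The minimax theorem was brought into stochastic homogenization in \cite{KRV}, and the construction of an admissible subsolution by weak compactness is in \cite{KRV,LS3}. Our main estimate resembles Hopf's maximal ergodic lemma (see \cite{Kr}) and the use of contact sets in \cite{CSW}. Nonlinear discount terms on compact manifolds are studied, for another purpose, in \cite{NZ}. In the nonconvex case we glue together solutions of \eqref{Pl} with different values of $\lambda$, in a way reminiscent of \cite{MN}.

We now state the hypotheses. Let $(\Omega,\mathcal A,\PP)$ be a probability space with a jointly measurable, measure preserving and ergodic action $(\tau_y)_{y\in\R^n}$. The functions $H$ and $\sigma$, with values in $\R$ and $\R^{n\times n}$, are measurable and satisfy
\[
H(x+y,p,\omega)=H(x,p,\tau_y\omega),\qquad \sigma(x+y,\omega)=\sigma(x,\tau_y\omega).
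\]
We usually omit $\omega$. Our first assumption is continuity and coercivity:
\begin{equation}\tag{H1}\label{H1}
\left\{\ \begin{minipage}{0.8\textwidth}
$H$ is continuous in $(x,p)$. On every ball, the functions $p\mapsto H(x,p,\omega)$, with $(x,\omega)\in\R^n\times\Omega$, are uniformly bounded and equicontinuous. Moreover, $\inf_{x,\omega}H(x,p,\omega)\to\infty$ as $|p|\to\infty$.
\end{minipage}\right.
\end{equation}
In the presence of diffusion we add the usual conditions for a gradient bound:
\begin{equation}\tag{H2}\label{H2}
\left\{\ \begin{minipage}{0.8\textwidth}
Either $\sigma\equiv0$, or there are $m>1$ and $C_1\ge1$ such that, for all $x,y,p,\omega$,
\begin{gather*}
|\sigma(x)|\le C_1,\qquad |\sigma(x)-\sigma(y)|\le C_1|x-y|,\\
H(x,p)\ge C_1^{-1}|p|^m-C_1,\\
|H(x,p)-H(y,p)|\le C_1(1+|p|^m)|x-y|.
\end{gather*}
\end{minipage}\right.
\end{equation}
Here $|\sigma|$ is the Hilbert-Schmidt norm. Conditions \eqref{H1} and \eqref{H2} are always in force. In Sections \ref{s:mather} and \ref{s:convex} we also assume that
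\begin{equation}\tag{H3}\label{H3}
p\mapsto H(x,p,\omega)\ \text{ is convex for all }(x,\omega).
\end{equation}

Section \ref{s:prelim} treats a discounted equation with a nonlinear discount term. Section \ref{s:mather} contains the duality theorem. Approximate correctors are constructed in Section \ref{s:convex} for convex Hamiltonians and in Section \ref{s:general} for general ones. Section \ref{s:eigen} gives an application to generalized principal eigenvalues.

\section{Preliminaries}\label{s:prelim}

Differential inequalities are understood in the viscosity sense \cite{CIL}. We write $B_R$ for the open ball of radius $R$ about the origin, and we set
\[
\jx x=(1+|x|^2)^{1/2},\qquad r_\pm=\max\{\pm r,0\},\qquad T(r)=\max\{-1,\min\{r,1\}\},
\]
and $C_0=1+\sup_{x,\omega}|H(x,P,\omega)|$.

A \emph{random function} is a function $w(x,\omega)$ that is measurable in $\omega$ and Lipschitz in $x$, with a constant independent of $\omega$. It need only be defined for $\omega$ in an invariant set of probability one. It is \emph{stationary} if $w(x+y,\omega)=w(x,\tau_y\omega)$, and \emph{admissible} if
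\[
w(x+y,\omega)-w(y,\omega)=w(x,\tau_y\omega)-w(0,\tau_y\omega),\qquad \E[w(x)-w(0)]=0
\]
for all $x,y,\omega$. Inside an expectation, a stationary function stands for its value at $x=0$. The next lemma is well known.

\begin{lemma}\label{adm}
\emph{(i)} Every stationary random function is admissible.

\noindent\emph{(ii)} If $w$ is admissible, then almost surely $w(x)=o(|x|)$ as $|x|\to\infty$.
\end{lemma}

\begin{proof}
(i) For $k\in\N$, the variable $kT(w(x)/k)-kT(w(0)/k)$ has mean zero and is bounded by $|w(x)-w(0)|$. Let $k\to\infty$.

(ii) For $z\in\mathbb Q^n$, Birkhoff's theorem shows that $(w(kz)-w(0))/k$ converges almost surely to a limit with mean zero. Since $w$ is Lipschitz, the limit is invariant under every $\tau_y$, and so it vanishes. The Lipschitz bound extends this to all directions, uniformly.
\end{proof}

By \eqref{H1} and \eqref{H2}, for each $R>0$ there is a modulus $e_R$ with the following property. If $u$ is $R$-Lipschitz, and $\phi\in C^2$ satisfies $|D\phi|\le\eta$ and $\|D^2\phi\|\le\eta$ in an open set, where $\eta\le1$, then in that set
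\begin{equation}\label{pert}
F[u]\le g\ \Rightarrow\ F[u+\phi]\le g+e_R(\eta),\qquad
F[u]\ge g\ \Rightarrow\ F[u+\phi]\ge g-e_R(\eta)
\end{equation}
for every continuous $g$.

We call a Lipschitz function $\beta:\R\to\R$ a \emph{discount} if $\beta(0)=0$ and, for some $\kappa>0$, we have $\beta(r)-\beta(s)\ge\kappa(r-s)$ whenever $r\ge s$. We shall use the equation
\begin{equation}\label{aux}
\beta(u-w)+F[u]=a\quad\text{in }\R^n .
\end{equation}
It is important that the constant $L$ below does not depend on $\beta$. The proof of the gradient bound is the one in \cite{CDLP,AT2}, adapted to the term $\beta(u-w)$.

\begin{theorem}\label{solve}
There is a constant $L>0$, independent of $\omega$, with the following property. Let $\beta$ be a discount, let $|a|\le C_0$, and let $w$ be an $L$-Lipschitz function such that either $w=0$ or $F[w]\le a$.

\noindent\emph{(i)} If $u_1$ and $u_2$ are a Lipschitz subsolution and a Lipschitz supersolution of \eqref{aux}, and $u_1-u_2$ is bounded above, then $u_1\le u_2$.

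\noindent\emph{(ii)} Equation \eqref{aux} has a unique Lipschitz solution $u$ such that $u-w$ is bounded. This solution is $L$-Lipschitz.

\noindent\emph{(iii)} If $w$ is an admissible random function, then $u-w$ is a stationary random function.
\end{theorem}

\begin{proof}
Let $F_R$ be the operator obtained from $F$ on replacing $H(x,P+p)$ by $H(x,P+\pi_R(p))$, where $\pi_R$ is the projection onto $\overline B_R$. It satisfies \eqref{pert} without the Lipschitz assumption on $u$, with some modulus $e$.

(i) Let $u_1$ and $u_2$ be a semicontinuous subsolution and supersolution of \eqref{aux} with $F_R$ in place of $F$, and let $u_1-u_2$ be bounded above. For $\alpha\in(0,1)$, the function $u_1-\alpha\jx x-e(\alpha)/\kappa$ is a subsolution and lies below $u_2$ outside a ball. By the comparison theorem in bounded domains \cite[Theorem 3.3 and Example 3.6]{CIL}, it lies below $u_2$ everywhere. Hence $u_1\le u_2$. Taking $R$ larger than the two Lipschitz constants gives (i).

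(ii) We work with $F_{L+1}$, where $L$ is chosen below. If $F[w]\le a$, then $w$ is a subsolution. If $w=0$, then the constant $\beta^{-1}(-2C_0)$ is a subsolution. A mollification of $w$ at scale one, plus a large constant, is a supersolution. Perron's method and the comparison just proved give a continuous solution $u$ such that $u-w$ is bounded, uniformly in $\omega$, and
\begin{equation}\label{lower}
\beta(u-w)\ge-2C_0 .
\end{equation}
It remains to show that $u$ is $L$-Lipschitz, for then it solves \eqref{aux}.

If $\sigma\equiv0$, choose $L$ so that $H(x,P+p)>3C_0$ for $|p|\ge L$. Then \eqref{lower} gives $|Du|\le L$ in the viscosity sense, as required.

Otherwise, put $K=2C_1^2$. Since $m>1$ and $K/C_1>C_1$, we can choose $L$ so that, whenever $|p|=L$,
\begin{equation}\label{choiceL}
K\big(C_1^{-1}|P+p|^m-C_1-3C_0-1\big)\ge C_1(1+|P+p|^m)+2C_1^2(K+1)^2L .
\end{equation}
Suppose that $u(x)-u(y)-L|x-y|>\gamma>0$ for some $x,y$. Since $w$ is $L$-Lipschitz and $u-w$ is bounded, the function
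\[
u(x)-u(y)-L|x-y|-\alpha\jx x-\alpha\jx y
\]
attains its maximum, and for small $\alpha>0$ the maximum exceeds $\gamma$. At a maximum point $(x,y)$ we have $r:=|x-y|>0$ and $(u-w)(x)-(u-w)(y)\ge\gamma$. Thus the numbers $\beta_x=\beta((u-w)(x))$ and $\beta_y=\beta((u-w)(y))$ satisfy $\beta_x-\beta_y\ge\kappa\gamma$.

Put $p=L(x-y)/r$. By \cite[Theorem 3.2]{CIL} there are symmetric matrices $X,Y$ such that
\begin{gather*}
X\xi\cdot\xi-Y\zeta\cdot\zeta\le\frac{2L}{r}|\xi-\zeta|^2\quad\text{for all }\xi,\zeta\in\R^n,\\
\beta_x-\tr(A(x)X)+H(x,P+p)\le a+e(\alpha),\\
\beta_y-\tr(A(y)Y)+H(y,P+p)\ge a-e(\alpha).
\end{gather*}
Let $s=(1+Kr)^{1/2}$. Then $|s\sigma(x)-\sigma(y)|\le C_1(K+1)r$. Applying the first inequality to the columns of $s\sigma(x)$ and $\sigma(y)$, we get
\[
s^2\tr(A(x)X)-\tr(A(y)Y)\le2C_1^2(K+1)^2Lr .
\]
We multiply the second inequality by $s^2$ and subtract the third, to obtain
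\begin{align*}
\kappa\gamma+Kr\big(\beta_x-a-e(\alpha)&+H(x,P+p)\big)\\
&\le C_1(1+|P+p|^m)r+2C_1^2(K+1)^2Lr+2e(\alpha).
\end{align*}
Once $e(\alpha)\le1$, it follows from \eqref{lower} and \eqref{choiceL} that $\kappa\gamma\le2e(\alpha)$. This is false for small $\alpha$.

(iii) By uniqueness, the uniform bounds in (ii) and the stability of viscosity solutions, $u$ depends continuously on $(\sigma,H,w)$ for locally uniform convergence. Hence it is measurable in $\omega$. The function $u(\cdot+y,\omega)-w(y,\omega)+w(0,\tau_y\omega)$ solves the problem for $\tau_y\omega$, so uniqueness shows that $u-w$ is stationary.
\end{proof}

In particular, \eqref{Pl} has a unique bounded Lipschitz solution $v^\lambda$ for each $\lambda>0$. It is stationary, $L$-Lipschitz and continuous in $\lambda$, and comparison with constants gives $|\lambda v^\lambda|\le C_0$. We set
\[
\Hp=\limsup_{\lambda\to0+}\big(-\lambda v^\lambda(0)\big),\qquad
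\Hm=\liminf_{\lambda\to0+}\big(-\lambda v^\lambda(0)\big).
\]
The Lipschitz bound makes these variables invariant. They are therefore almost surely equal to constants in $[-C_0,C_0]$, which we denote by the same symbols.

\begin{lemma}\label{levels}
For almost every $\omega$, the following holds for every Lipschitz function $u$ with $u(x)=o(|x|)$ and all constants $a,b$. If $F[u]\le b$ in $\R^n$, then $\Hp\le b$. If $F[u]\ge a$ in $\R^n$, then $\Hm\ge a$.
\end{lemma}

\begin{proof}
Let $u$ be $R$-Lipschitz with $F[u]\le b$, and let $\eta\in(0,1)$. Choose $k$ so that $W:=u-\eta\jx x-k\le0$. By \eqref{pert}, the function $W-(b+e_R(\eta))/\lambda$ is a subsolution of \eqref{Pl}. Theorem \ref{solve}(i) gives
\[
-\lambda v^\lambda(0)\le b+e_R(\eta)-\lambda W(0).
\]
Let $\lambda\to0$ and then $\eta\to0$. The second assertion is proved in the same way.
\end{proof}

\section{Mather densities}\label{s:mather}

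In this section we assume \eqref{H3}. Put $M=C_0+1+2L$. Let $\cF$ be the set of pairs $(w,g)$ of random functions such that
\begin{itemize}
\item $w$ is admissible and $L$-Lipschitz,
\item $g$ is stationary and $M$-Lipschitz, with $|g|\le M$,
\item $F[w]\le g$ in $\R^n$ almost surely.
\end{itemize}
This set contains $(0,C_0)$. Let $\cD$ be the set of nonnegative random variables $\rho$ with $\E\rho=1$, and let $\cD_k=\{\rho\in\cD:\rho\le k\}$ for $k\in\N$. For $\rho\in\cD$ we define
\[
\ell(\rho)=\inf\{\E[\rho g]:(w,g)\in\cF\}.
\]

\begin{theorem}\label{duality}
Assume \eqref{H1}--\eqref{H3}. There are a constant $c\in[-C_0,C_0]$ and a random function $w$ such that $(w,c)\in\cF$ and
\begin{equation}\label{dual}
c=\sup_{\rho\in\cD}\ell(\rho)=\sup_{k\in\N}\,\sup_{\rho\in\cD_k}\ell(\rho).
\end{equation}
\end{theorem}

We call $\rho\in\cD$ an \emph{$\varepsilon$-Mather density} if $\ell(\rho)\ge c-\varepsilon$, that is, if
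\begin{equation}\label{mather}
\E[\rho g]\ge c-\varepsilon\quad\text{for all }(u,g)\in\cF .
\end{equation}
The theorem provides a bounded $\varepsilon$-Mather density for every $\varepsilon>0$. On the torus, \eqref{mather} with $\varepsilon=0$ is the inequality satisfied by the spatial marginal of a Mather measure, and $\cF$ is the counterpart of the cone of subsolutions in \cite{IJ}. The marginal is all that we need, so we do not introduce the velocity variable.

The proof uses the following standard fact, which is the only place where \eqref{H3} enters.

\begin{lemma}\label{cvx}
The set $\cF$ is convex.
\end{lemma}

\begin{proof}
Let $(w_i,g_i)\in\cF$ for $i=1,2$, let $0<t<1$, and fix $\omega$ for which both differential inequalities hold. Only the differential inequality for $w=tw_1+(1-t)w_2$ needs proof. Let $\phi\in C^2$, and let $w-\phi$ have a strict local maximum at $x_0$. The function
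\[
tw_1(x)+(1-t)w_2(y)-\phi(tx+(1-t)y)-\frac{|x-y|^2}{2\varepsilon}
\]
has a local maximum at a point $(x,y)$ that tends to $(x_0,x_0)$ as $\varepsilon\to0$. The Lipschitz bound gives $|x-y|=O(\varepsilon)$.

Write $z=tx+(1-t)y$ and $\bar\sigma=t\sigma(x)+(1-t)\sigma(y)$. By \cite[Theorem 3.2]{CIL}, there are limiting superjets $(p_1,X_1)$ of $w_1$ at $x$ and $(p_2,X_2)$ of $w_2$ at $y$ such that $|p_i|\le L$, $tp_1+(1-t)p_2=D\phi(z)$ and
\[
t\tr(A(x)X_1)+(1-t)\tr(A(y)X_2)\le\tr\big(\bar\sigma^{\mathrm T}D^2\phi(z)\bar\sigma\big)+\frac{|\sigma(x)-\sigma(y)|^2}{\varepsilon}+\varepsilon .
\]
The right side tends to $\tr(A(x_0)D^2\phi(x_0))$. We add the two subsolution inequalities with weights $t$ and $1-t$, and let $\varepsilon\to0$. The continuity and convexity of $H$ then give $F[\phi](x_0)\le tg_1(x_0)+(1-t)g_2(x_0)$.
\end{proof}

We also need the minimax theorem in the following form \cite[Corollary 2]{Te}.

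\begin{proposition}\label{minimax}
Let $K$ be a compact convex subset of a topological vector space, and let $Y$ be a convex subset of a vector space. Let $f:K\times Y\to\R$ be upper semicontinuous and concave in its first variable, and convex in its second. Then
\[
\max_{x\in K}\inf_{y\in Y}f(x,y)=\inf_{y\in Y}\max_{x\in K}f(x,y).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{duality}]
Define $c$ as the last expression in \eqref{dual}, so that $-M\le c\le C_0$. The set $\cD_k$ is convex and weakly compact in $L^2(\Omega)$. By Lemma \ref{cvx} and Proposition \ref{minimax},
\[
\inf_{(w,g)\in\cF}\ \max_{\rho\in\cD_k}\E[\rho g]=\max_{\rho\in\cD_k}\ell(\rho)\le c .
\]
Choose $(w_k,g_k)\in\cF$, normalized by $w_k(0)=0$, such that
\[
\E[\rho g_k]<c+\frac1k\quad\text{for all }\rho\in\cD_k .
\]
The event $E_k=\{g_k(0)\ge c+1/k\}$ has probability less than $1/k$. Otherwise $\rho=\mathbf 1_{E_k}/\PP(E_k)$ would belong to $\cD_k$ and violate this inequality. Consequently,
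\begin{equation}\label{small}
\E\,(g_k-c)_+\le\frac{1+2M}{k}.
\end{equation}

Since $|w_k(x)|\le L|x|$, the sequence $(w_k)$ is bounded in the Hilbert space $L^2(e^{-|x|}dx\otimes\PP)$. By Mazur's lemma, we may replace each $(w_k,g_k)$ by a convex combination of the pairs $(w_j,g_j)$, $j\ge k$, so that $(w_k)$ converges in this space. The new pairs belong to $\cF$ and still satisfy \eqref{small}. By stationarity, \eqref{small} holds at every point $x$.

Along a subsequence, therefore, $w_k$ converges and $(g_k-c)_+\to0$ for almost every $(x,\omega)$. Both sequences are equi-Lipschitz. So for almost every $\omega$ both converge locally uniformly in $x$, and the set of such $\omega$ is invariant. The limit $w$ of $(w_k)$ is $L$-Lipschitz, and it is admissible by dominated convergence. By stability, $F[w]\le c$. Thus $(w,c)\in\cF$.

It follows that $\ell(\rho)\le c$ for every $\rho\in\cD$, which proves \eqref{dual}. Finally, Lemmas \ref{adm} and \ref{levels} give $c\ge\Hp\ge-C_0$.
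\end{proof}

\section{Approximate correctors: the convex case}\label{s:convex}

We keep the constant $c$ and the subsolution $w$ of Theorem \ref{duality}.

\begin{theorem}\label{convex}
Assume \eqref{H1}--\eqref{H3}, and let $\delta\in(0,1]$. There is a stationary random function $v\ge0$ such that the admissible function $u=w+v$ satisfies, almost surely,
\begin{equation}\label{main}
F[u]=c-\delta\min\{v,1\}\quad\text{in }\R^n .
\end{equation}
In particular, $c-\delta\le F[u]\le c$. Moreover, $c=\Hm=\Hp$, and
\begin{equation}\label{maximal}
\delta\,\E\big[\rho\min\{v,1\}\big]\le c-\ell(\rho)\quad\text{for all }\rho\in\cD .
\end{equation}
\end{theorem}

The equality $\Hm=\Hp$ is the known convergence behind homogenization in the convex case. We do not assume it, and the proof does not use the subadditive ergodic theorem. The equality $c=\Hp$ shows that $c$ does not depend on the choice of $L$ and $M$.

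\begin{proof}
For $\lambda>0$ we apply Theorem \ref{solve} with $a=c$ and $\beta(r)=\lambda r+\delta T(r)$. Let $u_\lambda$ be the solution and put $v_\lambda=u_\lambda-w$. Then $v_\lambda$ is stationary, bounded and $2L$-Lipschitz. Since $w$ is a subsolution, $v_\lambda\ge0$. The equation therefore reads
\begin{equation}\label{pen}
\lambda v_\lambda+\delta\min\{v_\lambda,1\}+F[u_\lambda]=c\quad\text{in }\R^n .
\end{equation}
If $0<\mu<\lambda$, then $u_\lambda$ is a subsolution of the equation for $u_\mu$, and so $v_\lambda\le v_\mu$. Hence the limit
\[
v=\lim_{\lambda\to0+}v_\lambda
\]
exists in $[0,\infty]$. The point is to show that it is finite.

The function $u_\lambda$ is admissible by Lemma \ref{adm}, and it is $L$-Lipschitz. Dropping the nonnegative term $\lambda v_\lambda$ from \eqref{pen}, we see that
\[
\big(u_\lambda,\ c-\delta\min\{v_\lambda,1\}\big)\in\cF .
\]
By the definition of $\ell$, for every $\rho\in\cD$,
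\[
\ell(\rho)\le c-\delta\,\E\big[\rho\min\{v_\lambda,1\}\big].
\]
Letting $\lambda\to0$, we obtain \eqref{maximal}.

Now take for $\rho$ a $(\delta/2)$-Mather density, which exists by Theorem \ref{duality}. Then $\E[\rho\min\{v,1\}]\le1/2$, and so $v(0)<1$ with positive probability. The event $\{v(0)<\infty\}$ is invariant, because the $v_\lambda$ are stationary and equi-Lipschitz. By ergodicity it has probability one.

On this event, $v_\lambda\to v$ and $\lambda v_\lambda\to0$ locally uniformly. Thus $v$ is a stationary random function, and \eqref{main} follows from \eqref{pen} by stability. Lemmas \ref{adm} and \ref{levels} give $c-\delta\le\Hm\le\Hp\le c$. Since $\delta$ is arbitrary, $c=\Hm=\Hp$.
\end{proof}

When the supremum in \eqref{dual} is attained, the bounded discount term is not needed.

\begin{proposition}\label{exact}
Assume \eqref{H1}--\eqref{H3}. If $\ell(\rho)=c$ for some $\rho\in\cD$, then \eqref{E} has a corrector.
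\end{proposition}

\begin{proof}
Consider \eqref{pen} with $\delta=0$ and $\lambda\le1$. As before, $v_\lambda\ge0$ increases as $\lambda$ decreases. The pair $(u_\lambda,\,c-\lambda\min\{v_\lambda,1\})$ belongs to $\cF$, so $\E[\rho\min\{v_\lambda,1\}]\le0$. Hence $v_\lambda(0)=0$ almost surely on $\{\rho>0\}$. The limit $v$ is therefore finite almost surely, and $F[w+v]=c$.
\end{proof}

By the example in \cite{LS1}, one cannot in general take $\delta=0$ in Theorem \ref{convex}. Proposition \ref{exact} then shows that one cannot in general take $\varepsilon=0$ in \eqref{mather}.

\section{Approximate correctors: the general case}\label{s:general}

We now drop \eqref{H3}. The discounted solutions will supply the bounds that came from $w$ and from the Mather densities in the previous section.

\begin{theorem}\label{general}
Assume \eqref{H1} and \eqref{H2}. For every $\delta>0$ there is a stationary $L$-Lipschitz random function $v$ such that, almost surely,
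\[
\Hm-\delta\le F[v]\le\Hp+\delta\quad\text{in }\R^n .
\]
More precisely, $F[v]=d-hT(v)$, where $d=(\Hp+\Hm)/2$ and $h=\delta+(\Hp-\Hm)/2$.
\end{theorem}

By Lemma \ref{levels}, neither $\Hm$ nor $\Hp$ can be improved here. The first step of the proof is a familiar consequence of the ergodic theorem; compare \cite{AT1}.

\begin{lemma}\label{macro}
Let $N,\gamma>0$. Almost surely, for all sufficiently small $\lambda$,
\[
\Hm-\gamma\le-\lambda v^\lambda(x)\le\Hp+\gamma\quad\text{for all }x\in B_{N/\lambda}.
\]
\end{lemma}

\begin{proof}
Take $\varepsilon\in(0,1)$ with $(1+L)\varepsilon\le\gamma$. Choose $\lambda_0>0$ so that the event
\[
G=\big\{\Hm-\varepsilon\le-\lambda v^\lambda(0)\le\Hp+\varepsilon\ \text{ for all }\lambda<\lambda_0\big\}
\]
satisfies $\PP(\Omega\setminus G)<(\varepsilon/(N+1))^n$. We apply the multiparameter ergodic theorem (see \cite{Kr}). Almost surely, for small $\lambda$, the set of $y\in B_{(N+1)/\lambda}$ with $\tau_y\omega\notin G$ has smaller volume than $B_{\varepsilon/\lambda}$. Every $x\in B_{N/\lambda}$ is then within distance $\varepsilon/\lambda$ of a point $y$ with $\tau_y\omega\in G$. Since $v^\lambda(y,\omega)=v^\lambda(0,\tau_y\omega)$ and $\lambda|v^\lambda(x)-v^\lambda(y)|\le L\varepsilon$, the assertion follows.
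\end{proof}

Thus $v^\lambda$ satisfies the required inequalities, but only on a ball. We obtain global barriers by gluing over dyadic scales. They need not be stationary or measurable in $\omega$.

\begin{lemma}\label{glue}
Let $\delta>0$. For almost every $\omega$ there are Lipschitz functions $W^-\le0\le W^+$ on $\R^n$ such that
\[
F[W^+]\ge\Hm-\delta,\qquad F[W^-]\le\Hp+\delta\qquad\text{in }\R^n .
\]
\end{lemma}

\begin{proof}
Choose $\eta\in(0,1/2]$ with $e_L(2\eta)\le\delta/2$. For $k\in\N$ put
\[
N=\frac{16C_0}{\eta},\qquad r_k=2^k,\qquad \lambda_k=\frac N{r_k},\qquad
\phi_k(x)=\eta\Big(\frac{r_k}8+\frac{|x|^2}{r_k}\Big).
\]
By Lemma \ref{macro}, for almost every $\omega$ there is $k_0$ such that, for $k\ge k_0$,
\[
\Hm-\delta/2\le F[v^{\lambda_k}]\le\Hp+\delta/2\quad\text{in }B_{r_k}.
\]
In $B_{r_k}$ we have $|D\phi_k|\le2\eta$ and $\|D^2\phi_k\|\le2\eta$. So, by \eqref{pert}, the function $W_k=v^{\lambda_k}+\phi_k$ is $(L+1)$-Lipschitz in $B_{r_k}$ and satisfies $F[W_k]\ge\Hm-\delta$ there.

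On all of $\R^n$ we have $|v^{\lambda_k}|\le C_0/\lambda_k=\eta r_k/16$, and hence
\begin{equation}\label{twosided}
\eta\Big(\frac{r_k}{16}+\frac{|x|^2}{r_k}\Big)\le W_k(x)\le\eta\Big(\frac{3r_k}{16}+\frac{|x|^2}{r_k}\Big).
\end{equation}
In particular, if $|x|\ge r_k$, then
\begin{equation}\label{switch}
W_k(x)-W_{k+1}(x)\ge\eta\Big(\frac{|x|^2}{2r_k}-\frac{5r_k}{16}\Big)>0 .
\end{equation}

Set $W^+=\inf_{k\ge k_0}W_k$. By \eqref{twosided}, $W^+\ge0$, and the infimum is locally a minimum over finitely many indices. By \eqref{switch}, any index $k$ that attains the minimum at $x$ satisfies $|x|<r_k$. Near each point, therefore, $W^+$ is the minimum of finitely many $(L+1)$-Lipschitz functions, each of which satisfies $F[W_k]\ge\Hm-\delta$ near that point. It follows that $W^+$ has the required properties.

The bounds \eqref{twosided} also hold for $\phi_k-v^{\lambda_k}$. The same argument therefore applies to $W^-=\sup_{k\ge k_0}(v^{\lambda_k}-\phi_k)$.
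\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Note that $|d|\le C_0$, $d-h=\Hm-\delta$ and $d+h=\Hp+\delta$. For $\lambda,\mu>0$, Theorem \ref{solve} with $w=0$ gives a bounded, stationary, $L$-Lipschitz solution $v_{\lambda,\mu}$ of
\begin{equation}\label{twopar}
\lambda v_+-\mu v_-+hT(v)+F[v]=d\quad\text{in }\R^n .
\end{equation}
Let $W^\pm$ be as in Lemma \ref{glue}. Since $T(W^++1)=1$ and $F[W^+]\ge d-h$, the function $W^++1$ is a supersolution of \eqref{twopar}. Likewise $W^--1$ is a subsolution. By Theorem \ref{solve}(i), almost surely,
\[
W^--1\le v_{\lambda,\mu}\le W^++1\quad\text{for all }\lambda,\mu>0 .
\]

Comparison also shows that $v_{\lambda,\mu}$ increases as $\lambda$ decreases, and decreases as $\mu$ decreases. Hence the iterated limit
\[
v=\lim_{\mu\to0+}\ \lim_{\lambda\to0+}v_{\lambda,\mu}
\]
exists and is finite almost surely, and both limits are locally uniform. The function $v$ is measurable in $\omega$, stationary and $L$-Lipschitz. Passing to the limit twice in \eqref{twopar}, we obtain $F[v]=d-hT(v)$.
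\end{proof}

\begin{corollary}\label{iff}
Assume \eqref{H1} and \eqref{H2}, and let $c\in\R$. The following statements are equivalent.
\begin{enumerate}
\item[\emph{(a)}] Almost surely, $-\lambda v^\lambda(0)\to c$ as $\lambda\to0+$.
\item[\emph{(b)}] For every $\delta>0$ there is a stationary $\delta$-corrector at level $c$.
\item[\emph{(c)}] For every $\delta>0$ there is a $\delta$-corrector at level $c$.
\end{enumerate}
Under \eqref{H3}, all three hold with the constant $c$ of Theorem \ref{duality}.
\end{corollary}

\begin{proof}
Theorem \ref{general} shows that (a) implies (b), and (b) plainly implies (c). Lemmas \ref{adm} and \ref{levels} show that (c) implies (a). The last assertion follows from Theorem \ref{convex}.
\end{proof}

The corollary applies wherever (a) has been proved. This includes the first-order equations with level-set convex Hamiltonians treated in \cite{AS}.

Theorem \ref{convex} is not contained in Theorem \ref{general}, since a stationary subsolution at the exact level $c$ need not exist. For example, take $n=1$, $\sigma\equiv0$, $H(x,p)=|p|-V(x)$ with $\E V=0$, and $P>\sup|V|$. Then $\int_0^xV$ is a corrector and $c=P$. An admissible subsolution at this level satisfies $w'\le V$, and hence $w'=V$, because both sides have mean zero. It cannot be stationary unless the family of integrals $\int_0^xV$, $x\in\R$, is tight.

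\section{Generalized principal eigenvalues}\label{s:eigen}

Consider the linear operator
\[
\cL\psi=\tr(A(x,\omega)D^2\psi)+b(x,\omega)\cdot D\psi+q(x,\omega)\psi .
\]
We assume that the coefficients are stationary, that they are bounded and Lipschitz uniformly in $\omega$, and that $A$ is uniformly elliptic. Put $\cL_P\psi=e^{P\cdot x}\cL(e^{-P\cdot x}\psi)$. Let $\mathcal S$ be the class of positive $\psi\in C^2(\R^n)$ such that $D\log\psi$ is bounded and $\log\psi(x)=o(|x|)$. For each $\omega$, set
\begin{align*}
\underline\Lambda&=\sup\{\Lambda\in\R:\cL_P\psi\ge\Lambda\psi\text{ in }\R^n\text{ for some }\psi\in\mathcal S\},\\
\overline\Lambda&=\inf\{\Lambda\in\R:\cL_P\psi\le\Lambda\psi\text{ in }\R^n\text{ for some }\psi\in\mathcal S\}.
\end{align*}
Berestycki and Nadin \cite{BN1,BN2} use eigenvalues of this type to bound Fisher-KPP spreading speeds from below and from above. Random media in dimension one are treated in \cite{BN1}.

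\begin{theorem}\label{eigen}
For every $n\ge1$ and $P\in\R^n$ there is a constant $c$ such that $\underline\Lambda=\overline\Lambda=c$ almost surely. For every $\delta>0$ there is a stationary function $\psi$ such that, almost surely,
\[
\psi\in\mathcal S\qquad\text{and}\qquad |\cL_P\psi-c\psi|\le\delta\psi\quad\text{in }\R^n .
\]
\end{theorem}

\begin{proof}
The Hamiltonian $H(x,p)=A(x)p\cdot p-b(x)\cdot p+q(x)$ and the matrix $\sigma=A^{1/2}$ satisfy \eqref{H1}--\eqref{H3}, with $m=2$. For $v\in C^2$ we have $\cL_P(e^{-v})=F[v]\,e^{-v}$. By Theorem \ref{convex}, $\Hm=\Hp=c$, and so Lemma \ref{levels} gives $\underline\Lambda\le c\le\overline\Lambda$.

Theorem \ref{general} provides a stationary Lipschitz solution of $F[v]=c-\delta T(v)$. The equation is uniformly elliptic with locally Lipschitz data, so $v\in C^2$ by interior regularity. By Lemma \ref{adm}, $\psi=e^{-v}$ belongs to $\mathcal S$ almost surely, and it satisfies the stated inequality. Hence $\underline\Lambda\ge c-\delta$ and $\overline\Lambda\le c+\delta$ for every $\delta>0$.
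\end{proof}

\end{document}
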